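\documentclass[11pt]{amsproc}

\usepackage{amsmath, amssymb, amsthm, enumitem, microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restateM}{Theorem~\ref{thm:M}}
\newtheorem*{restateD}{Theorem~\ref{thm:disk}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cb}{C_{\mathrm b}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Hbr}{\overline{\mathrm{H}}{}_{\mathrm b}}
\newcommand{\EHbr}{\overline{\mathrm{EH}}{}_{\mathrm b}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\disk}{\mathbb{D}^2}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\F}{\mathrm{F}_2}

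\title[Bounded cohomology by varying the volume]{Bounded cohomology of transformation groups by varying the volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a compact Riemannian manifold $M$ of dimension $\geq 3$ whose fundamental group surjects onto $\F$, Nitsche showed that $\EHbr^d(\Homeo_{\vol,0}(M))$ is infinite-dimensional if $d=3$ or $d\geq 2$ is even. He proved the same for $\Diff_\vol(\disk,\partial\disk)$.
We give a short proof of both theorems that works for all $d\geq 2$.
Earlier proofs test the classes on a sequence of actions and estimate an error term. We keep one action and vary the volume. By Moser's theorem, a relation between the classes survives this variation, and the leading coefficient of a polynomial then rules it out.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold with volume measure $\mu$. We write $\Homeo_{\vol,0}(M)$ for the discrete group of homeomorphisms that preserve $\mu$ and are isotopic to the identity.
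Generalizing the quasimorphisms of Gambaudo and Ghys \cite{GG}, Brandenbursky and Marcinkowski \cite{BM} transferred bounded classes from $\pi_1(M)$ to this group by integration over $M$. When $\pi_1(M)$ surjects onto the free group $\F$, they obtained infinitely many independent classes in the exact reduced bounded cohomology $\EHbr^3$.
Kimura \cite{Kimura} did the same for the disk, with braid groups in the role of $\pi_1(M)$.

Nitsche \cite[Theorems 4.2 and 4.3]{Nitsche} reached all even degrees by restricting products of transferred classes to commuting copies of $\F$ and pairing them with $\ell^1$--cycles.
Brandenbursky \cite{Brandenbursky} recently added the odd degrees, for oriented manifolds and for more groups than we consider. His proof also uses the vanishing of cup products with Brooks classes \cite{AB}.
A third route has been opened by Monod and Zhou \cite{MZ}. Using minimal idempotents in semigroups of means, they show that inflation is always isometric. With hyperbolic lattices and hyperbolically embedded subgroups they deduce that $\F$ has infinite-dimensional bounded cohomology in every degree $\geq 2$, and their classes can be fed into \cite{BM}.

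All three routes detect the transferred classes by the approximation argument of \cite{BM}. One takes a sequence of actions that push along overlapping tubes with shrinking collars, computes the contribution of each piece of the tubes, and bounds the contribution of the collars.
In this article we remove that argument.

The transfer $T_\mu$ is linear in $\mu$. On the other hand, Moser's theorem says that the group and its transfer are the same, up to conjugation, for all volumes of the same total mass.
Now consider a volume-preserving action that fixes some small balls pointwise, and a signed density $\nu$ of total mass zero on these balls. A cup product of transferred classes that vanishes for $\mu$ also vanishes for $\mu+t\nu$. Taking the leading coefficient in $t$, we see that it vanishes for $\nu$.
But $T_\nu$ only records how the balls are dragged around, so it is a linear combination of maps induced by group homomorphisms. What the action does outside the balls never has to be examined.
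In this way we prove:

\begin{restateM}
Let $M$ be a compact connected Riemannian manifold with $\dim M\geq 3$, and suppose that there is an epimorphism $\pi_1(M)\to\F$.
Then $\EHbr^d(\Homeo_{\vol,0}(M))$ is infinite-dimensional for every $d\geq 2$.
\end{restateM}

\begin{restateD}
Let $\Diff_\vol(\disk,\partial\disk)$ be the group of smooth area-preserving diffeomorphisms of the disk that are the identity near the boundary.
Then $\EHbr^d(\Diff_\vol(\disk,\partial\disk))$ is infinite-dimensional for every $d\geq 2$.
\end{restateD}

The manifold may have boundary and need not be orientable.
As in \cite{Nitsche}, we start from the known classes on $\F$ in degrees $2$ and $3$ (for the disk, on $\PSL_2(\Z)$). We need no $\ell^1$--homology, no vanishing theorem for cup products, and nothing about $\F$ in higher degrees.
For completeness we also derive Nitsche's result on ordinary cohomology (Theorem~\ref{thm:ordinary}) from the mass flow homomorphism, a possibility already noted in \cite{Brandenbursky}.

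Our contribution is Lemma~\ref{lem:vary} and the resulting shortening of the proofs. Its closest precedent is Ishida's work on quasimorphisms of the disk group \cite{Ishida}, where the areas of several disks are varied, within an approximation argument, to make a polynomial non-zero.
The description of the transfer by a covering space and the use of commuting free groups are taken from \cite{Nitsche}.
Lemma~\ref{lem:product} adapts the slant product argument of \cite{Brandenbursky}, which goes back to \cite{Nitsche} and L\"oh \cite{Loeh}. We replace its $\ell^1$--cycle by a Hahn--Banach functional.

\section{Preliminaries in bounded cohomology}

All groups are discrete and all coefficients are real.
Let $C^d(\Gamma)$ be the space of functions $\Gamma^{d+1}\to\R$ that are invariant under diagonal left multiplication, with the usual coboundary $\delta$. Let $\Cb^d(\Gamma)$ be the subspace of bounded functions, with the supremum norm.
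The reduced bounded cohomology $\Hbr^d(\Gamma)$ is the space of bounded $d$--cocycles modulo the closure of $\delta\Cb^{d-1}(\Gamma)$.
A class is \emph{exact} if it has a representative in $\delta C^{d-1}(\Gamma)$, and $\EHbr^d(\Gamma)$ is the space of exact classes.
The cup product
\[
(c\cup c')(\gamma_0,\dots,\gamma_{d+d'})=c(\gamma_0,\dots,\gamma_d)\,c'(\gamma_d,\dots,\gamma_{d+d'})
\]
makes $\Hbr^*(\Gamma)$ a graded algebra, naturally in $\Gamma$, and the exact classes form an ideal.

We use three standard facts \cite{Frigerio}. Every class has an alternating representative. Cyclic groups have no bounded cohomology in positive degrees. Restriction to a subgroup of finite index is isometric, and hence injective on $\Hbr^*$.
Our supply of classes is
\begin{equation}\label{eq:input}
\dim\Hbr^2(\Gamma)=\dim\Hbr^3(\Gamma)=\infty\qquad\text{for }\Gamma=\F\text{ and }\Gamma=\PSL_2(\Z).
\end{equation}
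For $\F$ see \cite{Brooks,Mitsumatsu,MM} in degree $2$ and \cite{Soma} in degree $3$. For $\PSL_2(\Z)$ see \cite{EF,MM} and \cite[Corollary 6.5]{FPS}, respectively. All these classes are exact, since virtually free groups have no real cohomology in degrees $\geq 2$.

For a group $K$ let $q_1,\dots,q_n\colon K^n\to K$ be the projections, and put $S_n=q_1^*+\dots+q_n^*$.

\begin{lemma}\label{lem:product}
Let $\theta\in\Hbr^2(K)$ be non-zero, and let $\xi\in\Hbr^e(K)$, $e\geq 2$, not be a multiple of $\theta$. Then $(S_n\theta)^{n-1}\cup S_n\xi\neq 0$ in $\Hbr^*(K^n)$ for all $n\geq 1$.
\end{lemma}

\begin{proof}
The case $n=1$ is clear. Let $n\geq 2$, and write $K^n=K\times L$ with $L=K^{n-1}$.
Represent $\theta$ and $\xi$ by alternating cocycles $b$ and $c$. The Hahn--Banach theorem gives a bounded functional $z$ on $\Cb^2(K)$ that vanishes on $\delta\Cb^1(K)$, with $z(b)=1$ and, if $e=2$, with $z(c)=0$.

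For $\sigma\in K^3$ and $\tau\in L^{d+1}$ let $\sigma\times\tau$ be the shuffle product \cite[Section 3.B]{Hatcher}. It is a signed sum over the monotone lattice paths from $(0,0)$ to $(2,d)$, and a path contributes the tuple of the points $(\sigma_i,\tau_j)$ along it. Define a bounded operator
\[
\Cb^{d+2}(K\times L)\to\Cb^d(L),\qquad (f/z)(\tau)=z\big(\sigma\mapsto f(\sigma\times\tau)\big).
\]
Since $\partial(\sigma\times\tau)=\partial\sigma\times\tau+\sigma\times\partial\tau$ and $z$ kills coboundaries, we have $(\delta f)/z=\delta(f/z)$. So the operator descends to reduced cohomology.

Using $S_n=q_1^*+S_{n-1}$, expand $(S_nb)^{n-1}\cup S_nc$ into products of $n$ factors, each pulled back from $K$ or from $L$.
An alternating cochain vanishes on tuples with a repeated entry. Hence such a product vanishes on a path unless the path moves in the $K$--direction throughout every $K$--factor and in the $L$--direction throughout every $L$--factor.
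A path has just two $K$--steps, and all factors have degree $\geq 2$. So a product survives only if it has exactly one $K$--factor, of degree $2$. In that case one path contributes, and its sign is $+1$ because its $K$--steps are adjacent.
By the choice of $z$ we get
\[
\big((S_nb)^{n-1}\cup S_nc\big)/z=(n-1)\,(S_{n-1}b)^{n-2}\cup S_{n-1}c,
\]
and the lemma follows by induction.
\end{proof}

\section{The transfer induced by an invariant measure}

Let $p\colon X\to Y$ be a regular covering of connected manifolds, with deck group $\Gamma$ acting from the left. Let a group $G$ act on $X$ from the right, by homeomorphisms that commute with $\Gamma$. Then $G$ also acts on $Y$.
Choose a Borel fundamental domain for $\Gamma$, and let $\chi\colon X\to\Gamma$ be the $\Gamma$--equivariant map that equals $1$ on it.
For a finite signed $G$--invariant Borel measure $m$ on $Y$ and $c\in\Cb^d(\Gamma)$ put
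\begin{equation}\label{eq:transfer}
T_mc\,(g_0,\dots,g_d)=\int_Y c\big(\chi(xg_0),\dots,\chi(xg_d)\big)\,dm(y),\qquad x\in p^{-1}(y).
\end{equation}
The integrand does not depend on the choice of $x$ because $c$ is $\Gamma$--invariant, and $T_mc$ is $G$--invariant because $m$ is. The operator $T_m$ is bounded and commutes with $\delta$, so it induces the \emph{transfer}
\[
T_m\colon\Hbr^*(\Gamma)\to\Hbr^*(G).
\]
It is linear in $m$ and compatible with pulling back the action along a homomorphism $G'\to G$.

Suppose that $G$ fixes a connected open set $W\subset Y$ pointwise, and choose a component $\widetilde W$ of $p^{-1}(W)$. By uniqueness of lifts, each $g\in G$ agrees on $\widetilde W$ with a deck transformation $\pi_W(g)$. This defines a homomorphism $\pi_W\colon G\to\Gamma$, the \emph{monodromy} of $W$.

\begin{lemma}\label{lem:transfer}
The transfer has the following properties.
\begin{enumerate}
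\item\label{it:conj} It does not depend on $\chi$. It is unchanged if both the action and the measure are transported by a homeomorphism $h$ of $X$ that commutes with $\Gamma$.
\item\label{it:fixed} If $m$ is concentrated on a set $W$ as above, then $T_m=m(W)\,\pi_W^*$.
\item\label{it:exact} If, for each $g\in G$, the function $x\mapsto\chi(xg)$ takes finitely many values on $\chi^{-1}(1)$, then $T_m$ sends exact classes to exact classes.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operators \eqref{eq:transfer} for two choices $\chi,\chi'$ are homotopic through the bounded prism operator, which sends $c$ to
\[
(g_0,\dots,g_{d-1})\mapsto\sum_{i=0}^{d-1}(-1)^i\int_Y c\big(\chi(xg_0),\dots,\chi(xg_i),\chi'(xg_i),\dots,\chi'(xg_{d-1})\big)\,dm .
\]
Replacing each $g$ by $h^{-1}gh$ and $m$ by $h_*m$ has the same effect on \eqref{eq:transfer} as replacing $\chi$ by $x\mapsto\chi(xh)$.

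(2) Choose the fundamental domain so that its part over $W$ lies in $\widetilde W$. Then the integrand equals $c(\pi_W(g_0),\dots,\pi_W(g_d))$ on all of $W$.

(3) Under this assumption the integrand takes finitely many values, even if $c$ is unbounded. So \eqref{eq:transfer} defines a cochain map on all of $C^*(\Gamma)$.
\end{proof}

\section{Proof of the main results}

Let $\Lambda$ be $\Homeo_{\vol,0}(M)$ or, with $M=\disk$, the group $\Diff_\vol(\disk,\partial\disk)$. Homeomorphisms act from the right.
In both cases $Y$ will be the space of $k$--element subsets of $M$, for $k=1$ and $k=3$ respectively, and $X\to Y$ will be a regular covering whose deck group $\Gamma$ has trivial center.

Let $g$ be a homeomorphism of $M$ that is isotopic to the identity. Lifting an isotopy, we obtain a lift of $g$ to $X$ that commutes with $\Gamma$. Two such lifts differ by a central element of $\Gamma$, so the lift is unique. Hence the group of all such $g$ acts on $X$.
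A signed density $\nu$ on $M$ gives a measure on $Y$, the image of the product measure $\nu^k$. We denote its transfer simply by $T_\nu$.

We use Moser's theorem \cite{Moser} in the following form (see also \cite{Banyaga}). \emph{If two smooth positive densities on $M$ have the same total mass and agree near $\partial M$, then one is carried to the other by a diffeomorphism that is smoothly isotopic to the identity, with support in the interior.} No orientation is required.

\begin{lemma}\label{lem:vary}
Let $\alpha\colon G\to\Lambda$ be a homomorphism. Let $\nu$ be a smooth $\alpha(G)$--invariant signed density of total mass zero, supported in the interior of $M$. Then for all $\xi_1,\dots,\xi_n\in\Hbr^*(\Gamma)$
\[
T_\mu\xi_1\cup\dots\cup T_\mu\xi_n=0\ \text{ in }\Hbr^*(\Lambda)
\quad\Longrightarrow\quad
T_\nu\xi_1\cup\dots\cup T_\nu\xi_n=0\ \text{ in }\Hbr^*(G).
\]
\end{lemma}

\begin{proof}
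For small $|t|$ the density $\mu+t\nu$ is positive, and Moser's theorem gives a diffeomorphism $h_t$ that carries it to $\mu$. Since $\alpha(G)$ preserves $\mu+t\nu$, the conjugate $\alpha_t=h_t^{-1}\alpha h_t$ is again a homomorphism $G\to\Lambda$.
By Lemma~\ref{lem:transfer}\eqref{it:conj} we have $\alpha_t^*\circ T_\mu=T_{\mu+t\nu}$, where on the right $G$ acts through $\alpha$. Applying $\alpha_t^*$ to the hypothesis gives
\[
T_{\mu+t\nu}\xi_1\cup\dots\cup T_{\mu+t\nu}\xi_n=0\qquad\text{for all small }|t|.
\]
The left side is a polynomial in $t$ with coefficients in $\Hbr^*(G)$, so all its coefficients vanish. The coefficient of $t^{kn}$ is $T_\nu\xi_1\cup\dots\cup T_\nu\xi_n$.
\end{proof}

\begin{theorem}\label{thm:M}
Let $M$ be a compact connected Riemannian manifold with $\dim M\geq 3$, and suppose that there is an epimorphism $r\colon\pi_1(M)\to\F$.
Then $\EHbr^d(\Homeo_{\vol,0}(M))$ is infinite-dimensional for every $d\geq 2$.
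\end{theorem}

\begin{proof}
Write $d=2(n-1)+e$ with $n\geq 1$ and $e\in\{2,3\}$.

\textbf{1)} Let $k=1$, so that $Y=M$. Let $X$ be the covering that belongs to $\ker r$, with deck group $\Gamma=\F$. Choose a precompact fundamental domain. Its image under any $g\in\Lambda$ meets only finitely many of its $\Gamma$--translates, so $T_\mu$ preserves exactness by Lemma~\ref{lem:transfer}\eqref{it:exact}.

\textbf{2)} Let $s\colon\F\to\pi_1(M)$ be a splitting of $r$. The elements that $s$ sends to orientation-preserving loops form a subgroup $K\leq\F$ of index at most $2$. It is free on a finite set $A$.
Pick distinct interior points $y_1,\dots,y_n$ and join them to the base point by paths. Since $\dim M\geq 3$, we can represent each $s(a)$, $a\in A$, by smoothly embedded loops $\ell_{i,a}$ through $y_i$ in the interior of $M$, such that loops with different $i$ are disjoint. Choose thin tubular neighborhoods $\R/\Z\times B$ of the loops, where $B$ is a Euclidean ball, such that tubes with different $i$ are still disjoint.

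In the tube around $\ell_{i,a}$ write $\mu=\rho(u,v)\,du\,dv$ and $P(v)=\int_0^1\rho(u,v)\,du$. Let $\varphi\geq 0$ be a smooth function with compact support in $B$ that equals $1$ near $0$. The vector field
\begin{equation}\label{eq:field}
V=\frac{\varphi(v)P(v)}{\rho(u,v)}\,\frac{\partial}{\partial u},
\end{equation}
extended by zero, is divergence-free because $\rho V$ does not depend on $u$. Where $\varphi=1$, its orbits go once around the tube in time $1$. So its time-one map $g_{i,a}$ lies in $\Lambda$ and is the identity near $y_i$.

Maps with different $i$ commute, and $K$ is free. Thus we obtain a homomorphism $\alpha\colon K^n\to\Lambda$ that sends the generator $a$ of the $i$--th factor to $g_{i,a}$.
Its image fixes pointwise a small ball $W_i$ around each $y_i$, as well as a small interior ball $W_0$ outside all tubes. The flow that defines $g_{i,a}$ drags $W_i$ around $\ell_{i,a}$ and does not move the other balls. So the monodromy of $W_i$ is $q_i\colon K^n\to K\leq\Gamma$ for $i\geq 1$, and that of $W_0$ is trivial.
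Let $\nu_i$ be a smooth probability density supported in $W_i$, and let $\nu=\nu_1+\dots+\nu_n-n\nu_0$. Lemma~\ref{lem:transfer}\eqref{it:fixed} gives
\begin{equation}\label{eq:sum}
T_\nu\xi=S_n(\xi|_K)\qquad\text{for all $\xi\in\Hbr^*(\Gamma)$ of positive degree.}
\end{equation}

\textbf{3)} Fix a non-zero class $\theta\in\Hbr^2(\Gamma)$ and consider the linear map
\[
\Hbr^e(\Gamma)\to\EHbr^d(\Lambda),\qquad \xi\mapsto (T_\mu\theta)^{n-1}\cup T_\mu\xi .
\]
Its values are exact by step 1. If $\xi$ lies in its kernel, then Lemma~\ref{lem:vary} and \eqref{eq:sum} give $\big(S_n(\theta|_K)\big)^{n-1}\cup S_n(\xi|_K)=0$. Restriction to $K$ is injective, so Lemma~\ref{lem:product} shows that $\xi$ is a multiple of $\theta$. Hence the kernel has dimension at most one, and the image is infinite-dimensional by \eqref{eq:input}.
\end{proof}

For the disk we use the twists of \cite{Ishida,Kimura,Nitsche} in place of the maps $g_{i,a}$.

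\begin{theorem}\label{thm:disk}
The space $\EHbr^d(\Diff_\vol(\disk,\partial\disk))$ is infinite-dimensional for every $d\geq 2$.
\end{theorem}

\begin{proof}
Again write $d=2(n-1)+e$ with $e\in\{2,3\}$.

\textbf{1)} Let $k=3$. Then $\pi_1(Y)$ is the braid group $B_3=\langle\sigma_1,\sigma_2\rangle$, whose center is generated by the full twist. Let $X$ be the covering with deck group $\Gamma=B_3/Z(B_3)\cong\PSL_2(\Z)$. By Smale's theorem \cite{Smale}, every $g\in\Lambda$ is smoothly isotopic to the identity, so $\Lambda$ acts on $X$.

The hypothesis of Lemma~\ref{lem:transfer}\eqref{it:exact} is known to hold here (see \cite[Section 3]{Kimura}), but we include a proof.
For a line $L$ let $\Omega_L\subset Y$ be the set of triples with three distinct orthogonal projections to $L$. Ordering the points by their projections identifies $\Omega_L$ with a convex set, and $\Omega_L\cap\Omega_{L'}$ with a union of at most six convex sets.
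Fix four lines whose directions differ by multiples of $\pi/4$, and call the components of the four sets $p^{-1}(\Omega_L)$ \emph{cells}. Each cell maps homeomorphically onto its $\Omega_L$, and therefore meets only finitely many cells.
For every triple, the normal of one of the four lines makes an angle $\geq\pi/8$ with all three sides, since each side excludes at most one line. In particular the four sets $\Omega_L$ cover $Y$, and we can choose the fundamental domain inside a union of four cells. Then $\chi$ takes finitely many values on each cell.

Now take a smooth isotopy from the identity to $g\in\Lambda$. Its velocity field is uniformly Lipschitz, so the segment between any two moving points turns with uniformly bounded angular speed. Divide the time into $N$ intervals, during each of which every such segment turns by less than $\pi/8$. During one interval, each triple stays in a single $\Omega_L$. So every $x\in X$ is joined to $xg$ by a chain of $N$ cells, each meeting the next. Hence $\chi(xg)$ takes finitely many values on the fundamental domain, and $T_\mu$ preserves exactness.

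\textbf{2)} The images of $\sigma_1^2$ and $\sigma_2^2$ freely generate a subgroup $K\leq\Gamma$ of index $6$, the congruence subgroup of level $2$.
Choose disjoint round disks $D_1,\dots,D_n$ in the interior of $\disk$. In $D_i$ take three equally spaced collinear points $y_{i,1},y_{i,2},y_{i,3}$ near the center.
For $j=1,2$ let $E_{i,j}\subset D_i$ be a round disk that has $y_{i,j}$ and $y_{i,j+1}$ in its interior and misses the third point. In polar coordinates $(u,v)$ about its center, with angle $u$ and radius $v$, consider the area-preserving flow $(u,v)\mapsto(u+2\pi t\varphi(v),v)$. Here the cut-off function $\varphi$ equals $1$ on $E_{i,j}$, and its support lies in $D_i$ and misses the third point. Let $g_{i,j}\in\Lambda$ be the time-one map, and define $\alpha\colon K^n\to\Lambda$ by sending $\sigma_j^2$ in the $i$--th factor to $g_{i,j}$.

Take small open disks $W_{i,l}$ around the points $y_{i,l}$, and a small open disk $W_0$ outside all $D_i$. Each of them is either rotated rigidly or left at rest by each of the flows, so $\alpha(K^n)$ fixes it pointwise. Let $\nu$ be a smooth signed density supported in these disks, with mass $1$ in each $W_{i,l}$ and mass $-3n$ in $W_0$.
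The induced measure on $Y$ is concentrated on finitely many disjoint connected open sets $W$, each consisting of the triples with a prescribed number of points in every small disk.

Fix a triple in such a set $W$. If $E_{i,j}$ contains at most one of its points, or all three, then the flow traces the trivial braid or the full twist, and $g_{i,j}$ has trivial monodromy in $\Gamma$. If $E_{i,j}$ contains exactly two of the points, the monodromy is the full twist of this pair along the segment between them.
So $\pi_W$ has cyclic image, and $\pi_W^*=0$ in positive degrees, unless two different pairs occur. Two different pairs share a point, so this happens only if the triple has one point in each of $W_{i,1},W_{i,2},W_{i,3}$ for some $i$. That set $W$ has measure $3!=6$, and its monodromy is $q_i$ for a suitable choice of $\widetilde W$. By Lemma~\ref{lem:transfer}\eqref{it:fixed},
\[
T_\nu\xi=6\,S_n(\xi|_K)\qquad\text{for all $\xi\in\Hbr^*(\Gamma)$ of positive degree.}
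\]

\textbf{3)} With this in place of \eqref{eq:sum}, step 3 of the previous proof applies unchanged.
\end{proof}

\begin{remark}
The homomorphisms $\alpha_t$ used for Theorem~\ref{thm:M} take values in volume-preserving diffeomorphisms that are smoothly isotopic to the identity, with support in the interior. So the theorem holds for every subgroup of $\Homeo_{\vol,0}(M)$ that contains all such diffeomorphisms. By Moser's theorem with parameters, this includes the identity components of the groups of volume-preserving homeomorphisms and diffeomorphisms.
The method does not cover the symplectic groups in dimension $\geq 4$ that are treated in \cite{Brandenbursky}.
\end{remark}

Finally we turn to ordinary cohomology. The next statement contains \cite[Theorem 4.5]{Nitsche}, which assumes $\dim M\geq 5$ and a split epimorphism $\pi_1(M)\to\Z^2$ that kills the center. It is not new; compare \cite{Brandenbursky}.

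\begin{theorem}\label{thm:ordinary}
Let $M$ be a compact connected Riemannian manifold with $\dim M\geq 3$, and let $r\colon\pi_1(M)\to\Z$ be an epimorphism that vanishes on the center. Then $\Ho^d(\Homeo_{\vol,0}(M))\neq 0$ for every $d\geq 0$.
\end{theorem}

\begin{proof}
Let $X$ be the covering that belongs to $\ker r$. Equivariant lifts to the universal covering are unique up to the center of $\pi_1(M)$, so lifting isotopies defines an action of $\Lambda=\Homeo_{\vol,0}(M)$ on $X$. Choose a smooth function $f\colon X\to\R$ with $f(\gamma x)=f(x)+\gamma$ for $\gamma\in\Z$. Then
\[
\Phi(g)=\int_M\big(f(xg)-f(x)\big)\,d\mu
\]
is a homomorphism $\Lambda\to\R$, a component of the mass flow \cite{Fathi}.
Take an embedded orientation-preserving loop $\ell$ with $r(\ell)\neq 0$, and let $g_t$ be the flow of the field \eqref{eq:field} around it. Then
\[
\frac{d}{dt}\Phi(g_t)=\int_M df(V)\,d\mu=r(\ell)\int_B\varphi P\,dv
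\]
is a non-zero constant. So the discrete group $\R$ is a retract of $\Lambda$, and $\Ho^d(\R)$ embeds in $\Ho^d(\Lambda)$. To see that $\Ho^d(\R)\neq 0$, choose $d$ real numbers that are independent over $\Q$, and $d$ dual $\Q$--linear maps $\R\to\R$. The cup product of these maps is non-zero on the subgroup $\Z^d$ generated by the chosen numbers.
\end{proof}

\end{document}
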